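\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Isomorphisms between Galois groups with bounded ramification over local fields of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
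\maketitle

\begin{abstract}
Let $G_K$ be the absolute Galois group of $K=k((t))$, where $k$ is any perfect field of characteristic $p>0$. We determine all isomorphisms of profinite groups between the quotients $G_K/G_K^r$ by upper ramification groups, $r>0$. No compatibility with the ramification filtrations is assumed. Up to conjugation, they correspond bijectively to pairs consisting of an isomorphism of residue fields and a substitution $t\mapsto t\sum a_st^s$, whose exponents lie in an explicit subset of $\Z[1/p]$. The same holds for the maximal pro-$p$ quotients if $r>1$. In particular, we obtain $\Out(G_K/G_K^r)$ explicitly. Abrashkin's local analogue of the Grothendieck conjecture follows by letting $r$ tend to infinity.
\end{abstract}

\section{Introduction}

Let $K=k((t))$, where $k$ is a perfect field of characteristic $p>0$, and let $G_K^r$ be the upper ramification groups of its Galois group $G_K$. The quotient $\Gamma_{K,r}=G_K/G_K^r$ classifies the extensions whose upper ramification breaks are all smaller than $r$. Thus a formula for the largest break of an extension in terms of its equations is a statement about the structure of these quotients. For abelian $p$-extensions, such a formula was given by Kanesaka and Sekiguchi \cite{KS}. Abrashkin \cite{Ab1} treated groups of exponent $p$ and nilpotency class less than $p$. Imai treated certain groups of maximal class \cite{Im1} and the unitriangular groups $UT_n(\F_p)$ with $n\leq p+2$ \cite{Im2}.

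A principal reason for studying non-abelian breaks is that they carry the information about $K$ which the Galois group lacks. The maximal pro-$p$ quotient of $G_K$ is free, and depends only on the cardinality of $k$. On the other hand, Abrashkin \cite{Ab3,Ab4} proved for finite $k$ that an isomorphism of Galois groups preserving all the ramification groups comes from an isomorphism of fields. For $p$-adic fields this is a theorem of Mochizuki \cite{Mo}; see \cite{MT,Mu} for other fields of mixed characteristic. These theorems use the entire filtration. As for a single quotient $\Gamma_{K,r}$, Deligne \cite{De} showed that it depends functorially on a truncation of the valuation ring. In the pro-$p$ case, Gordeev \cite{Go} studied the relations of such groups, and Abrashkin \cite{Ab2} their subgroups. To our knowledge, the isomorphisms between them have not been described.

Here we give such a description, for every perfect residue field and every $p$. Write $d(s)$ for the denominator of $s\in\Z[1/p]$, and put
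\begin{equation}\label{eq:S}
S_r=\left\{s\in\Z[1/p]\ \middle|\ r\left(1-\frac1{d(s)}\right)\leq s<r\right\}.
\end{equation}
Let $K'=k'((t'))$ be a second field of the same kind, and let $r,r'>0$. The main theorem, Theorem \ref{tm:main}, says that $\Gamma_{K',r'}$ and $\Gamma_{K,r}$ can be isomorphic only if $r=r'$. In that case, the outer isomorphisms between them are in bijection with the pairs consisting of a field isomorphism $k\to k'$ and a formal substitution
\begin{equation}\label{eq:sub}
t\longmapsto t'\sum_{s\in S_r}a_st'^{\,s},\qquad a_s\in k',\quad a_0\neq0.
\end{equation}
For $r>1$, the same statement holds for the maximal pro-$p$ quotients.

Substitutions with integral exponents come from isomorphisms of fields, and the others do not. The fractional exponents are at least $r(1-1/p)$, so they disappear as $r\to\infty$. This recovers Abrashkin's theorem, without the assumption that $k$ is finite. At any finite level $r\geq1$ there are infinitely many of them. For instance, for every local field $F$ with residue field $\F_{p^f}$, the group $\Out(G_F/G_F^1)$ is $D^\times/z^{\Z}$, where $D$ is a central division algebra of index $f$ over $\F_p((z))$.

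The argument occupies five sections.

In Section \ref{sc:ram}, we fix the notation and relate ramification numbers to embeddings of a field which are close to each other.

In Section \ref{sc:sub}, we attach an outer isomorphism to each substitution \eqref{eq:sub}, and prove the statement which will give uniqueness.

In Section \ref{sc:fil}, we recover $r$ and the ramification filtration from the profinite group $\Gamma_{K,r}$.

In Section \ref{sc:cup}, we calculate cup products in $H^2(\Gamma_{K,u},\F_p)$. We deduce that an isomorphism of groups acts on Artin--Schreier classes of conductor at most about $r/(2p^2)$ through an isomorphism of fields, up to a unit.

In Section \ref{sc:main}, we prove the main theorem and give corollaries and examples. In mixed characteristic, the explicit description carries over when $r$ is at most the absolute ramification index. For larger $r$ we obtain it only on small open subgroups. Imperfect residue fields are not considered.

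Several ingredients come from earlier work. That ramification in nilpotency class two constrains the action on abelian quotients is the idea of \cite{Ab3,Ab4}. Proposition \ref{pp:cup} is a variant of the class two formulas in \cite{Ab1,Ab4} and \cite[Example 3.8]{Im1}, and the pairing it leads to is a local form of Raynaud's pairing on exact differentials \cite{Ra}. The simplest fractional substitutions come from the auxiliary fields which Abrashkin introduced to calculate breaks, and which appear as $K_R$ in \cite{Im2}. Example \ref{ex:KR} shows that, for algebraically closed $k$, these fields and the automorphisms of $K$ account for all automorphisms of $\Gamma_{K,r}$.

The new step is the passage from the approximate result of Section \ref{sc:cup} to an exact one. Over a sufficiently ramified extension $L/K$ with breaks below $r$, losing a constant factor in the numbering of $L$ costs almost nothing in the numbering of $K$. We therefore get an isomorphism of fields $L\to L'$ which is almost equivariant. It need not send $t$ into $K'$, but it sends $t$ close to the perfect closure of $K'$, and this produces the series \eqref{eq:sub}.

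\section{Ramification Numbers and Close Embeddings}\label{sc:ram}

Let $K=k((t))$ and $K'=k'((t'))$, with $k$ and $k'$ perfect of characteristic $p$. We write $\overline K$ and $K_\perf$ for the algebraic and the perfect closure, and $v$ for the valuations on $\overline K$ and $\overline{K'}$ with $v(t)=v(t')=1$. For a finite extension $L/K$, let $e_L$ be its ramification index and let $v_L=e_Lv$. Homomorphisms of profinite groups are continuous. We treat two cases together.
\begin{itemize}
\item[(A)] $G_K$ is the absolute Galois group, and $r_0=0$.
\item[(P)] $G_K$ is the Galois group of the maximal $p$-extension, and $r_0=1$.
\end{itemize}
For a real number $r>0$, let $K_{<r}$ be the fixed field of $G_K^r$ and let $\Gamma_{K,r}=\Gal(K_{<r}/K)$. We have $\Gamma_{K,r}=\varprojlim_{w<r}\Gamma_{K,w}$.

We call $k$ \emph{closed} if it is algebraically closed in case (A), and if it has no cyclic extension of degree $p$ in case (P). Then $k$ is infinite and $K_{<r}/K$ is totally ramified.

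We recall some standard facts from \cite[IV]{Se}, \cite[Appendice]{De} and \cite[\S1]{Wi}. For a finite subextension $L/K$, the Herbrand function $\psi_L=\psi_{L/K}$ satisfies
\begin{equation}\label{eq:herbrand}
G_L\cap G_K^x=G_L^{\psi_L(x)},\qquad \psi_L(x)=\int_0^x[G_K^0:G_L^0G_K^u]\,du\qquad(x\geq0).
\end{equation}
It is transitive in towers, and its inverse is denoted by $\phi_{L/K}$. If $L\subset K_{<r}$, then $\Gal(K_{<r}/L)=\Gamma_{L,\psi_L(r)}$, and $\psi_L$ has slope $e_L$ on a neighborhood of $[r,\infty)$. If $L/K$ is cyclic of degree $p$ with break $m>0$, then
\begin{equation}\label{eq:step}
\psi_L(x)=px-(p-1)m\qquad(x\geq m).
\end{equation}

Let $L/K$ be separable and totally ramified of degree $e$, with uniformizer $\pi$. Write $t=F(\pi)$ with $F\in k[[X]]$, and put $y_\sigma=\sigma(\pi)/\pi-1$ for each $K$-homomorphism $\sigma:L\to\overline K$. By Weierstrass preparation, $F(X)-t$ is the minimal polynomial of $\pi$ times a unit of $\cO_K[[X]]$. Hence
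\begin{equation}\label{eq:Phi}
\Phi(Y):=\frac{F(\pi(1+Y))}{t}-1=\varepsilon(Y)\prod_\sigma(Y-y_\sigma),
\end{equation}
where $\varepsilon\in\cO_L[[Y]]$ has coefficients tending to $0$ and is a non-zero constant modulo $\pi$. We also have
\begin{equation}\label{eq:phi}
\phi_{L/K}(x)=\sum_\sigma\min\left(x/e,\ v(y_\sigma)\right)\qquad(x\geq0).
\end{equation}

\begin{definition}
An \emph{embedding} of a finite extension $L=l((\pi))$ of $K$ is a continuous homomorphism $J:L\to\overline{K'}$ with image in a finite extension of $K'$. Let $W>0$. Two embeddings are \emph{$W$-close}, written $J_1\sim_WJ_2$, if they agree on $l$ and
\[
v\left(J_2(\pi)/J_1(\pi)-1\right)\geq W\,v(J_1(\pi)).
\]
\end{definition}

Since $l=\bigcap_n L^{p^n}$, an embedding sends $l$ into $\overline{k'}$. The inequality remains true with any $x\in L^\times$ in place of $\pi$ on its left-hand side. Thus $\sim_W$ is an equivalence relation which does not depend on $\pi$.

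The next two lemmas are forms of Krasner's lemma and of the geometric description of ramification groups; compare \cite{De,AS}.

\begin{lemma}\label{lm:krasner}
Let $L/K$ be a finite Galois extension, $w>0$ and $W=\psi_L(w)$.
\begin{enumerate}
\item If $J_1\sim_WJ_2$ on $L$, then $J_1|_K\sim_wJ_2|_K$.
\item Let $J_1$ be an embedding of $L$, and let $j_2\sim_wJ_1|_K$. Then $j_2$ has an extension $J_2$ to $L$ with $J_2\sim_WJ_1$.
\item If $\Gal(L/K)^w=1$, then two $W$-close embeddings of $L$ which agree on $K$ are equal.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertions (i) and (ii) are clear for unramified extensions, so we may assume in proving them that $L/K$ is totally ramified of degree $e$. Identify $L$ with $J_1(L)$, and rescale $v$ so that $v(t)=1$. A $k$-linear embedding sending $\pi$ to $\pi(1+y)$, with $v(y)\geq0$, sends $t$ to $t(1+\Phi(y))$. If $v(y)\geq W/e$, then $v(\Phi(y))\geq w$ by \eqref{eq:Phi} and \eqref{eq:phi}. This gives (i).

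For (ii), take any extension $J$ of $j_2$ and write $J(\pi)=\pi(1+y)$. Choose $\sigma$ for which $x=ev(y-y_\sigma)$ is largest. Then $v(y-y_\tau)=\min(x/e,v(y_{\sigma^{-1}\tau}))$ for all $\tau$. Hence $\phi_{L/K}(x)=v(\Phi(y))\geq w$, so $x\geq W$, and we may take $J_2=J\sigma^{-1}$.

In (iii), the two embeddings differ by an element of $\Gal(L/K)_W=\Gal(L/K)^w$.
\end{proof}

Let $u$ be a positive integer and let $C$ be the completion of $\overline K$. Let $T_u$ be the ring of series $f=\sum_{i\geq0}c_iz^i$ over $C$ with $v(c_i)+iu\to\infty$, and put $v_u(f)=\min_i(v(c_i)+iu)$. Recall that $f$ is a unit if and only if $v_u(f-f(0))>v(f(0))$.

\begin{lemma}\label{lm:disc}
Let $L/K$ be a finite totally ramified Galois extension. Then $\Gal(L/K)^u=1$ if and only if the map $K\to T_u$, $f(t)\mapsto f(t(1+z))$, extends to a ring homomorphism $L\to T_u$ which is the inclusion at $z=0$.
\end{lemma}
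\begin{proof}
Giving such an extension amounts to giving the image $\pi(1+y)$ of $\pi$, where $y\in zT_u$ satisfies $v_u(y)\geq0$ and $\Phi(y)=z$. Suppose that $y$ exists. Dividing $\Phi(y)=z$ by $z$, we see from \eqref{eq:Phi} that $y-y_\sigma$ is a unit for $\sigma\neq1$. Thus $v_u(y)>v(y_\sigma)$, and
\[
u=v_u(y)+\sum_{\sigma\neq1}v(y_\sigma)=\phi_{L/K}(ev_u(y)).
\]
Therefore $\psi_L(u)>ev(y_\sigma)$ for all $\sigma\neq1$, which means that $\Gal(L/K)^u=1$.

Conversely, assume these inequalities. Then $\Phi(Y)=\Phi'(0)Y(1+h(Y))$, where $h$ has positive Gauss valuation on the disc $v(Y)\geq\psi_L(u)/e$, and $v(\Phi'(0))+\psi_L(u)/e=u$. The inverse series of $\Phi$ is the required $y$.
\end{proof}

\begin{lemma}\label{lm:deep}
Let $w>r_0$. As $L$ increases through the finite Galois extensions of $K$ in $K_{<w}$, the ratio $\psi_L(w)/e_L$ decreases to $0$. In particular, $e_L\to\infty$.
\end{lemma}
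\begin{proof}
The ratio does not increase under any finite extension, so we may disregard the Galois condition. We can start from an $L$ with $W=\psi_L(w)>1$, using a tame extension in case (A). Let $m$ be the largest integer less than $W$ and prime to $p$. Then $m\geq\max(1,W-2)\geq W/3$. An Artin--Schreier extension of $L$ with break $m$ lies in $K_{<w}$, and by \eqref{eq:step} it multiplies the ratio by at most $5/6$. This step can be repeated indefinitely.
\end{proof}

We also need the characteristic $p$ case of a theorem of Ax \cite{Ax}.

\begin{lemma}\label{lm:ax}
Let $L/K$ be finite Galois. Suppose that $y\in L$ satisfies $v(\sigma y-y)>c$ for all $\sigma\in\Gal(L/K)$. Then $v(y-\theta)>c$ for some $\theta\in K_\perf$.
\end{lemma}
\begin{proof}
Take $\xi\in L$ of trace $1$ and put $\theta=\sum_\sigma\sigma(\xi^{1/p^n}y)$. Then $\theta-y=\sum_\sigma\sigma(\xi)^{1/p^n}(\sigma y-y)$, which has valuation greater than $c$ for large $n$.
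\end{proof}

\section{Substitutions with Fractional Exponents}\label{sc:sub}

Put $\wp(x)=x^p-x$. For $x\in L_\perf$, we write $[x]$ for its class in
\[
H^1(G_L,\F_p)=L/\wp(L)=L_\perf/\wp(L_\perf).
\]
These classes detect the closeness of embeddings.

\begin{lemma}\label{lm:indep}
Let $L=l((\pi))$ with $l$ infinite, and let $M/K'$ be finite. Let $J_1,J_2:L\to M_\perf$ be embeddings with $v(J_1\pi)=v(J_2\pi)$, let $\lambda_1,\lambda_2\in\cO_M^\times$, and let $W\geq2$ be an integer. If $[\lambda_1J_1(x)]=[\lambda_2J_2(x)]$ for all $x\in\pi^{-W}\cO_L$, then $J_1\sim_{W-1}J_2$.
\end{lemma}
\begin{proof}
Let $n\in\{W-1,W\}$. Put $\iota_i=J_i|_l$ and $x_i=\lambda_iJ_i(\pi)^{-n}$, so that $[\iota_1(c)x_1]=[\iota_2(c)x_2]$ for all $c\in l$. Let $\varpi$ be a uniformizer of $M$. Write the polar part of $x_i$ as a finite sum $\sum a_{i,m,j}\varpi^{-mp^j}$, with $m>0$ prime to $p$ and $j\in\Z$. The equality of the classes gives, for every $m$ and $c$,
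\[
\sum_j(\iota_1(c)a_{1,m,j})^{p^{-j}}=\sum_j(\iota_2(c)a_{2,m,j})^{p^{-j}}.
\]
Since $l$ is infinite, the homomorphisms $\iota_i^{p^j}$ $(j\in\Z)$ are distinct for each $i$. Since $v(x_1)<0$, the linear independence of characters forces $\iota_2=\iota_1^{p^h}$ for some $h\in\Z$. It then shows that $x_1$ and $x_2^{p^{-h}}$ have the same polar part. As $v(x_1)=v(x_2)$, we get $h=0$.

Thus $\iota_1=\iota_2$ and $v(x_2/x_1-1)\geq nv(J_1\pi)$. Dividing the ratio $x_2/x_1$ for $n=W-1$ by the one for $n=W$, we obtain the assertion.
\end{proof}

An embedding $j:K\to K'_\perf$ is called \emph{normalized} if $j(k)=k'$ and $v(j(t))=1$. Then $\overline{K'}$ is algebraic over $j(K)$, so $j$ extends to an isomorphism $J:\overline K\to\overline{K'}$, which we call a \emph{lift} of $j$. A lift preserves $v$, and $\sigma\mapsto J^{-1}\sigma J$ defines a homomorphism $J^*:G_{K'}\to G_K$. Changing the lift conjugates $J^*$ by an element of $G_K$.

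\begin{proposition}\label{pp:close}
Let $j_1,j_2$ be normalized embeddings and let $w>0$.
\begin{enumerate}
\item Suppose $j_1\sim_wj_2$. For every lift $J_1$ of $j_1$ there is a lift $J_2$ of $j_2$ such that
\begin{equation}\label{eq:allclose}
J_1|_E\sim_{\psi_E(w)}J_2|_E\quad\text{for all finite Galois }E/K\text{ in }K_{<w}.
\end{equation}
This condition implies $J_1^*\equiv J_2^*$ modulo $G_K^w$.
\item Suppose that $k$ is closed and $w>r_0$. If two lifts satisfy $J_1^*\equiv J_2^*$ modulo $G_K^w$, then \eqref{eq:allclose} holds. In particular, $j_1\sim_wj_2$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) By Lemma \ref{lm:krasner}, there is a unique choice of $J_2|_E$ for each $E$, and these choices are compatible. Let $\sigma\in\Aut(\overline{K'}/K')$ and $\tau=J_1^{-1}\sigma J_1$. On $E$ we have $\sigma J_2\sim\sigma J_1=J_1\tau\sim J_2\tau$ at level $\psi_E(w)$. Both $\sigma J_2$ and $J_2\tau$ extend $j_2$, so they agree on $E$ by Lemma \ref{lm:krasner}(iii).

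(ii) Fix $E$ and $r_0<w'<w$. By Lemma \ref{lm:deep}, there is $L_0\subset K_{<w'}$ with $e_{L_0}(w-w')\geq3$. Let $L\subset K_{<w}$ be a finite Galois extension of $K$ containing $L_0E$. Then $\psi_L(w)\geq\psi_L(w')+3$. Let $W$ be the largest integer less than $\psi_L(w)$, and let $M$ be the fixed field of the kernel of $G_{K'}\to\Gal(L/K)$.

Both $J_i$ send $L$ into $M_\perf$. For $v_L(x)\geq-W$, the character $[x]$ is trivial on $G_K^w$, and its pull-back by $J_i^*$ is $[J_ix]$. Hence $[J_1x]=[J_2x]$. By Lemma \ref{lm:indep}, the restrictions to $L$ are $(W-1)$-close, and $W-1\geq\psi_L(w')$. By Lemma \ref{lm:krasner}(i), the restrictions to $E$ are $\psi_E(w')$-close. Now let $w'\to w$.
\end{proof}

\begin{definition}\label{df:sub}
An \emph{$r$-substitution} from $K$ to $K'$ is a pair $(\iota,\theta)$, where $\iota:k\to k'$ is an isomorphism and $\theta=t'\sum_{s\in S_r}a_st'^{\,s}$ is a formal sum with $a_s\in k'$ and $a_0\neq0$.

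For $0<w<r$, the set $S_r\cap[0,w)$ is finite, because its elements satisfy $d(s)<r/(r-w)$. Put $\theta_w=t'\sum_{s<w}a_st'^{\,s}$, and let $j_w$ be the normalized embedding given by $\iota$ and $t\mapsto\theta_w$. An isomorphism $\alpha:\Gamma_{K',r}\to\Gamma_{K,r}$ is \emph{induced by} $(\iota,\theta)$ if, for each $w<r$, it agrees modulo $G_K^w$ with $J^*$ for some lift $J$ of $j_w$.
\end{definition}

\begin{proposition}\label{pp:exist}
The isomorphisms $\Gamma_{K',r}\to\Gamma_{K,r}$ induced by a given $r$-substitution form exactly one conjugacy class.
\end{proposition}
\begin{proof}
We first show that a lift $J$ of $j_w$ gives an isomorphism $\Gamma_{K',w}\to\Gamma_{K,w}$. It suffices to treat case (A), since case (P) follows by taking maximal pro-$p$ quotients.

Let $q$ be the largest denominator of an exponent occurring in $\theta_w$. Put $F(t')=\theta_w^q\in K'$ and $K_0=k'((F))$. Since $F$ is not a $p$-th power in $K'$, the extension $K'/K_0$ is separable and totally ramified of degree $q$. The map $x\mapsto j_w(x)^q$ identifies $K$ with $K_0$, and $J^*$ with the inclusion $G_{K'}\subset G_{K_0}$.

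If $v(y)\geq r$ and $s\in S_r$, then
\[
v\left(t'^{\,s}((1+y)^{1+s}-1)\right)\geq s+r/d(s)\geq r.
\]
So the series \eqref{eq:Phi} of $K'/K_0$ satisfies $v(\Phi(y))\geq qr$ for all such $y$, where $v(t')=1$. Taking the infimum over $y$, we get $\sum_\sigma\min(r,v(y_\sigma))\geq qr$. Hence $v(y_\sigma)\geq r$ for all $\sigma$, and $\psi_{K'/K_0}$ is the identity on $[0,r]$ by \eqref{eq:phi}. By \eqref{eq:herbrand}, we have $G_{K'}G_{K_0}^w=G_{K_0}$ and $G_{K'}\cap G_{K_0}^w=G_{K'}^w$, as required.

Now let $w_n$ increase to $r$. Since $j_{w_n}\sim_{w_n}j_{w_{n+1}}$, Proposition \ref{pp:close}(i) provides lifts $J_n$ of $j_{w_n}$ with $J_{n+1}^*\equiv J_n^*$ modulo $G_K^{w_n}$. Their limit is an isomorphism induced by $(\iota,\theta)$. Two induced isomorphisms are conjugate modulo $G_K^w$ for every $w<r$, and hence conjugate by compactness.
\end{proof}

\section{Recovery of the Ramification Filtration}\label{sc:fil}

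We use the following consequence of the formula of \cite{KS}. If a character $\chi:G_K\to\F_p$ is ramified with break $m$, then the least possible largest upper break of a lift of $\chi$ to $\Z/p^{n+1}\Z$ is $p^nm$. An unramified character has unramified lifts for all $n$. The breaks $m$ which occur are the positive integers prime to $p$.

For a profinite group $U$, define the \emph{height} of a character $\chi:U\to\F_p$ as the supremum of the $n\geq0$ such that $\chi$ lifts to a homomorphism $U\to\Z/p^{n+1}\Z$. For $U=\Gamma_{K,r}$, the characters of finite height are the ramified ones, and a character with break $m$ has height $\max\{n\mid p^nm<r\}$. Therefore, for $n\geq0$,
\begin{equation}\label{eq:height}
r>p^n\iff\Gamma_{K,r}\text{ has a character of finite height at least }n.
\end{equation}

\begin{lemma}\label{lm:level}
If $r>1$ and $\Gamma_{K',r'}\simeq\Gamma_{K,r}$, then $r'=r$.
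\end{lemma}
\begin{proof}
We have $r'>1$ by \eqref{eq:height}. For $n,j\geq0$, consider the chains
\[
\Gamma_{K,r}=U_0\supset U_1\supset\cdots\supset U_{n+j}
\]
in which $U_{i+1}$ is the kernel of a character of $U_i$ of finite height, this height being $0$ for $i\geq n$. We have $U_i=\Gamma_{L_i,V_i}$, where $V_0=r$ and $V_{i+1}=pV_i-(p-1)m_i$. Here $m_i$ can be any positive integer prime to $p$ and less than $V_i$, subject to $m_i\geq V_i/p$ for $i\geq n$.

Put $\rho=(p^2-p+1)/p$. We have $V_n\leq1+p^n(r-1)$, with equality when $m_i=1$ for all $i<n$. For $i\geq n$ we have $V_{i+1}\leq\rho V_i$. If $V_i\geq4$, we can choose $m_i<V_i/p+2$, and then $V_{i+1}>\rho V_i-2p$. So, for fixed $j$ and $n\to\infty$, the largest possible value of $V_{n+j}$ is $p^n\rho^j(r-1)+O(1)$.

Suppose that $r<r'$. Since $\log_p\rho$ is irrational, there are integers $j\geq0$ and $a$ with $\rho^j(r-1)<p^a<\rho^j(r'-1)$. For large $n$, every chain in $\Gamma_{K,r}$ has $V_{n+j}<p^{n+a}$, while some chain in $\Gamma_{K',r'}$ has $V_{n+j}>p^{n+a}$. An isomorphism matches the chains, so this contradicts \eqref{eq:height} for their last terms. The case $r>r'$ is symmetric.
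\end{proof}

Given an isomorphism $\alpha:\Gamma_{K',r'}\to\Gamma_{K,r}$ and a finite extension $L$ of $K$ in $K_{<r}$, we always write $L'$ for the corresponding extension of $K'$.

\begin{proposition}\label{pp:fil}
Let $r,r'>r_0$ and let $\alpha:\Gamma_{K',r'}\to\Gamma_{K,r}$ be an isomorphism. Then $r=r'$, and $\alpha$ preserves the inertia subgroups and the upper ramification filtrations. In particular, $e_L=e_{L'}$ and $\psi_L=\psi_{L'}$ for all $L$.
\end{proposition}
\begin{proof}
All sufficiently large $L$ satisfy $\psi_L(r)>1$, and this inequality implies $\psi_L(r)=\psi_{L'}(r')$ by Lemma \ref{lm:level}. Fix such an $L$ which is Galois over $K$.

A finite extension $M/L$ in $K_{<r}$ is unramified if and only if $\psi_M(r)=\psi_L(r)$. Hence $\alpha$ matches the inertia groups $I_{L'}$ and $I_L$. The quotient $\Gamma_{K,r}/I_K$ is the absolute Galois group of a field of characteristic $p$, or a free pro-$p$ group, so it is torsion-free. Thus $I_K$ consists of the elements having a positive power in $I_L$, and $\alpha(I_{K'})=I_K$.

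It follows that $\Gal(L'/K')\simeq\Gal(L/K)$ preserves the inertia groups and their Sylow $p$-subgroups. For $\sigma\neq1$ in $\Gal(L/K)_1$, put $i(\sigma)=v_L(\sigma(\pi)/\pi-1)$, where $\pi$ is a uniformizer of $L$. Let $H=\langle\sigma\rangle$ and $E=L^H$. Since $L/E$ is wildly ramified, we have $\psi_E(r)>1$, so $\psi_E(r)=\psi_{E'}(r')$. By \eqref{eq:phi},
\[
|H|\,\psi_E(r)=\psi_L(r)+\sum_{1\neq\tau\in H}i(\tau).
\]
All generators of $H$ have the same value of $i$. By induction on $|H|$, we conclude that $\alpha$ preserves $i$. Hence it preserves the lower filtrations, the Herbrand functions and the upper filtrations, and $r=r'$.
\end{proof}

\section{Cup Products and Artin--Schreier Classes}\label{sc:cup}

In this section, $k$ and $k'$ are closed, so that $[x]=0$ for $x\in\cO_K$. Put $\partial=t\,d/dt$. For $f=\sum c_it^i\in K$, let $f^\natural=\sum_{p\mid i}c_it^i$. The map $f\mapsto f^\natural$ is $K^p$-linear, with kernel $\partial K$.

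\begin{proposition}\label{pp:cup}
Let $N\geq1$ and $u>N+N/p$ be integers, and let $x_i,y_i\in t^{-N}\cO_K$ be finitely many elements. Then
\[
\sum_i[x_i]\cup[y_i]=0\ \text{ in }H^2(\Gamma_{K,u},\F_p)\iff v\Big(\sum_i(y_i\partial x_i)^\natural\Big)>-u.
\]
\end{proposition}
\begin{proof}
For $c\in K$, choose solutions of
\[
\wp(\xi_i)=x_i,\qquad\wp(\eta_i)=y_i,\qquad\wp(\zeta_c)=c+\sum_i\xi_iy_i.
\]
Then $h_c(\sigma)=\sigma\zeta_c-\zeta_c-\sum_i[x_i](\sigma)\eta_i$ lies in $\F_p$, and
\[
h_c(\sigma)+h_c(\tau)-h_c(\sigma\tau)=-\sum_i[y_i](\sigma)[x_i](\tau).
\]
The right-hand side represents $\sum_i[x_i]\cup[y_i]$. As $h_c=h_0+[c]$, the $h_c$ are all the continuous cochains of $G_K$ with this coboundary. The field $E$ generated by the $\xi_i$ and $\eta_i$ is fixed by $G_K^u$. Hence the sum of the cup products vanishes on $\Gamma_{K,u}$ if and only if $G_K^u$ fixes $\zeta_c$ for some $c$.

Put $\omega_c=\partial c-\sum_iy_i\partial x_i$. We claim that, if $v(c)>-2u$, then
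\begin{equation}\label{eq:claim}
G_K^u\text{ fixes }\zeta_c\iff v(\omega_c)>-u.
\end{equation}
Let $f\mapsto\tilde f$ be the homomorphism $E\to T_u$ given by Lemma \ref{lm:disc}, and put $\Delta f=\tilde f-f\in zT_u$. By the same lemma for the Galois $p$-extension $E(\zeta_c)/K$, the left-hand side of \eqref{eq:claim} holds if and only if
\begin{equation}\label{eq:Delta}
\Delta\Big(c+\sum_i\xi_iy_i\Big)=\Delta c+\sum_i(\xi_i\Delta y_i+\tilde y_i\Delta\xi_i)
\end{equation}
belongs to $\wp(zT_u)$. For $f\in K$, the binomial expansion gives $v_u(\Delta f)\geq v(f)+u$ and $v_u(\Delta f-z\partial f)\geq v(f)+2u$. Moreover, $v(\xi_i)\geq-N/p$ and $\Delta\xi_i=-\sum_{l\geq0}(\Delta x_i)^{p^l}$. We obtain
\begin{align*}
v_u(\Delta c-z\partial c)&\geq v(c)+2u>0,\\
v_u(\xi_i\Delta y_i)&\geq u-N-N/p>0,\\
v_u(\tilde y_i\Delta x_i-zy_i\partial x_i)&\geq2u-2N>0,\\
v_u(\tilde y_i(\Delta x_i)^{p^l})&\geq p(u-N)-N>0\qquad(l\geq1).
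\end{align*}
Elements of $zT_u$ with positive valuation lie in $\wp(zT_u)$. So \eqref{eq:Delta} is congruent to $z\omega_c$ modulo $\wp(zT_u)$. The only solution of $\wp(X)=z\omega_c$ in $zC[[z]]$ is $-\sum_{l\geq0}(z\omega_c)^{p^l}$, and it lies in $T_u$ exactly when $v(\omega_c)>-u$. This proves \eqref{eq:claim}.

We have $\omega_c^\natural=-\sum_i(y_i\partial x_i)^\natural$ for every $c$, and there is a $c$ with $v(c)\geq-2N$ and $\omega_c=\omega_c^\natural$. This gives the implication from right to left.

Conversely, suppose that $G_K^u$ fixes $\zeta_c$. Changing $c$ modulo $\wp(K)$, we may assume that $c=0$ or that $c$ has a pole of order $m$ prime to $p$. If $m\geq2u$, then $v(\omega_c)=-m$. By \eqref{eq:claim} with $m$ in place of $u$, the subgroup $G_K^m$ of $G_K^u$ would move $\zeta_c$. Hence $v(c)>-2u$, and $v(\omega_c^\natural)\geq v(\omega_c)>-u$.
\end{proof}

For the rest of this section, let $\alpha:\Gamma_{K',r}\to\Gamma_{K,r}$ be an isomorphism, and write $\alpha^*$ for the induced maps on cohomology. Let $H_{K,n}$ be the group of classes $[x]$ with $v_K(x)\geq-n$. It consists of the characters with break at most $n$. By Proposition \ref{pp:fil}, we have $\alpha^*H_{K,n}=H_{K',n}$ for $0\leq n<r$.

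Let $W\geq1$ be an integer, and let $N>2pW$ be a multiple of $p$. Since $N/p\leq N-pW$, we have
\[
M_K:=H_{K,N}/H_{K,N-pW}=t^{-N}\cO_K/\left(t^{-N+pW}\cO_K+t^{-N}\cO_K^p\right).
\]
This is a free module over $B_K=\cO_K^p/t^{pW}\cO_K^p$, with basis $t^{-N+a}$ $(1\leq a\leq p-1)$.

\begin{lemma}\label{lm:linear}
If $2N\leq r$, then $\alpha^*:M_K\to M_{K'}$ is semilinear with respect to a ring isomorphism $g:B_K\to B_{K'}$.
\end{lemma}
\begin{proof}
Put $u=2N-pW$, so that $p\mid u$ and $N+N/p<u<r$. Let
\[
Q_K=t^{-2N+p}\cO_K^p/t^{-u+p}\cO_K^p,
\]
which is free of rank one over $B_K$. The formula $\langle x,y\rangle=(y\partial x)^\natural$ defines a $B_K$-bilinear map $M_K\times M_K\to Q_K$. It is a perfect pairing, because $\langle t^{-N+a},t^{-N+b}\rangle$ equals $at^{-2N+p}$ if $a+b=p$, and $0$ otherwise.

By Proposition \ref{pp:cup}, a sum $\sum\langle x_i,y_i\rangle$ vanishes in $Q_K$ if and only if $\sum[x_i]\cup[y_i]$ vanishes on $\Gamma_{K,u}$. As $\alpha$ induces an isomorphism $\Gamma_{K',u}\to\Gamma_{K,u}$, there is an additive bijection $\gamma:Q_K\to Q_{K'}$ with $\langle\alpha^*x,\alpha^*y\rangle=\gamma\langle x,y\rangle$.

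We now use the standard recovery of the scalars of a perfect pairing. For $c\in B_K$, transport multiplication by $c$ to additive endomorphisms $f_c$ of $M_{K'}$ and $\mu_c$ of $Q_{K'}$. Then $\langle f_cx,y\rangle=\mu_c\langle x,y\rangle$ for $x,y\in M_{K'}$. The left-hand side is $B_{K'}$-linear in $y$, and $\langle x,y\rangle$ can be a generator of $Q_{K'}$. Hence $\mu_c$ is multiplication by an element $g(c)\in B_{K'}$. Since the pairing is perfect, so is $f_c$. The map $g$ is a ring homomorphism, and the same construction for $\alpha^{-1}$ gives its inverse.
\end{proof}

The corestriction carries this result to classes of small conductor, where no quotient has to be taken.

\begin{proposition}\label{pp:small}
Let $W\geq2$ be an integer with $2p(pW+1)\leq r$. Then there are an isomorphism of valued fields $g:K\to K'$ and a unit $\lambda\in\cO_{K'}^\times$ such that
\[
\alpha^*[x]=[\lambda g(x)]\qquad\text{for all }x\in t^{-W}\cO_K.
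\]
\end{proposition}
\begin{proof}
Put $b=pW+1$ and $N=pb$. Let $L/K$ be cyclic of degree $p$ with break $b$, and let $\pi$ be a uniformizer of $L$. Then $L'/K'$ also has break $b$. We have $2pW<N$ and $2N\leq r\leq\psi_L(r)$. By Lemma \ref{lm:linear}, the map $\alpha^*:M_L\to M_{L'}$ is semilinear for an isomorphism $g:B_L\to B_{L'}$.

The norm of $\pi$ is a uniformizer of $K$ congruent to $\pi^p$ modulo $\pi^b$. Hence $\cO_K$ and $\cO_L^p$ have the same image in $\cO_L/\pi^{pW}$. This identifies $B_L$ with $\cO_K/t^W$, and likewise $B_{L'}$ with $\cO_{K'}/t'^{\,W}$. The isomorphism $g$ sends $k$ onto $k'$, and $t$ to the class of a uniformizer. We lift it to an isomorphism $g:K\to K'$.

By \cite[V, \S3, Lemme 4]{Se}, we have $\Tr_{L/K}(\pi^n\cO_L)=t^{\lceil(n+(p-1)b)/p\rceil}\cO_K$. In particular,
\[
\Tr(\pi^{-N}\cO_L)=t^{-W}\cO_K,\qquad\Tr(\pi^{-N+pW}\cO_L)=\cO_K.
\]
An element of $\pi^{-N}\cO_L^p$ has the form $x^p$ with $v_L(x)\geq-b\geq-N+pW$, so its trace $\Tr(x)^p$ is integral. Thus the trace induces a $B_L$-linear surjection $M_L\to t^{-W}\cO_K/\cO_K$, and similarly for $L'$.

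Choose $x_0\in M_L$ with trace $t^{-W}$, and let $y_0\in t'^{-W}\cO_{K'}$ represent $\Tr(\alpha^*x_0)$. On Artin--Schreier classes the trace is the corestriction, which commutes with $\alpha^*$. So, for $c\in\cO_K$,
\[
\alpha^*[ct^{-W}]=\alpha^*[\Tr(cx_0)]=[\Tr(g(c)\alpha^*x_0)]=[g(c)y_0].
\]
This is the required formula, with $\lambda=y_0g(t)^W\in\cO_{K'}$. Since $\alpha^*[t^{-1}]\neq0$, the element $\lambda$ is a unit.
\end{proof}

\section{Classification of the Isomorphisms}\label{sc:main}

We keep the notation of the preceding sections, in either case (A) or case (P). We first treat closed residue fields, one level $w<r$ at a time.

\begin{lemma}\label{lm:approx}
Suppose that $k$ and $k'$ are closed. Let $\alpha:\Gamma_{K',r}\to\Gamma_{K,r}$ be an isomorphism, and let $r_0<w<r$. Then there is a normalized embedding $j$, with $j(t)=t'\sum_{0\leq s<w}a_st'^{\,s}$ a finite sum, satisfying the following conditions.
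\begin{enumerate}[label=(\alph*)]
\item We have $\alpha\equiv J^*$ modulo $G_K^w$ for some lift $J$ of $j$.
\item If $a_s\neq0$, then $s\in S_w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $w<w_1<r$, and put $\epsilon=(r-w_1)/(4p^2)$. For a finite Galois extension $L/K$ in $K_{<w_1}$, let $W_L=\lfloor\epsilon e_L\rfloor$. Call $L$ \emph{large} if $W_L-1\geq\psi_L(w_1)$. By Lemma \ref{lm:deep}, all $L$ containing a suitable fixed extension are large. For large $L$ we have $W_L\geq2$ and
\[
\psi_L(r)\geq e_L(r-w_1)\geq4p^2W_L\geq2p(pW_L+1).
\]
Applying Proposition \ref{pp:small} over $L$, we obtain an isomorphism $g_L:L\to L'$ and a unit $\lambda_L$ with
\begin{equation}\label{eq:gL}
\alpha^*[x]=[\lambda_Lg_L(x)]\qquad(x\in L,\ v(x)\geq-\epsilon).
\end{equation}
As $e_L=e_{L'}$, the map $g_L$ preserves $v$.

Let $\sigma\in G_{K'}$. Since $\alpha^*$ is compatible with conjugation, \eqref{eq:gL} gives $[\sigma(\lambda_L)\sigma g_L(x)]=[\lambda_Lg_L(\alpha(\sigma)x)]$. Since it is compatible with restriction, we also have $[\lambda_Lg_L(x)]=[\lambda_Mg_M(x)]$ over $M'$ for every large $M\supset L$. Both equalities hold for all $x$ in \eqref{eq:gL}. Lemma \ref{lm:indep} yields
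\begin{equation}\label{eq:equiv}
\sigma g_L\sim_{\psi_L(w_1)}g_L\alpha(\sigma),\qquad g_M|_L\sim_{\psi_L(w_1)}g_L.
\end{equation}

Fix a large $L$ and put $y=g_L(t)\in L'$. By \eqref{eq:equiv} and Lemma \ref{lm:krasner}(i), we have $v(\sigma y-y)\geq1+w_1$ for all $\sigma$. By Lemma \ref{lm:ax}, there is $\theta\in K'_\perf$ with
\begin{equation}\label{eq:theta}
v(y-\theta)\geq1+w.
\end{equation}
Discarding the terms of valuation at least $1+w$, we may assume that $\theta=t'\sum_{0\leq s<w}a_st'^{\,s}$. Define $j$ by $j|_k=g_L|_k$ and $j(t)=\theta$. Then $j\sim_wg_M|_K$ for all large $M\supset L$.

(a) Let $E/K$ be finite Galois in $K_{<w}$, and take a large $M\supset LE$. By Lemma \ref{lm:krasner}(ii), there is a lift $J$ of $j$ which is $\psi_E(w)$-close to $g_M$ on $E$. By \eqref{eq:equiv} for $M$ and Lemma \ref{lm:krasner}(i), we have
\[
\sigma J\sim\sigma g_M\sim g_M\alpha(\sigma)\sim J\alpha(\sigma)
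\]
on $E$ at level $\psi_E(w)$, for every $\sigma\in\Aut(\overline{K'}/K')$. The two outer terms extend $j$, so they agree on $E$ by Lemma \ref{lm:krasner}(iii). Thus $J^*$ and $\alpha$ give the same map to $\Gal(E/K)$. The lifts of $j$ form a compact set, so a single lift works for all $E$.

(b) Let $z\in\overline{K'}$ with $v(z)\geq w$. By Lemma \ref{lm:krasner}(ii), the $k'$-linear embedding $t'\mapsto t'(1+z)$ of $K'$ extends to an embedding $J_z$ of $L'$ which is $\psi_L(w)$-close to the inclusion. Then $J_zg_L\sim_{\psi_L(w)}g_L$, so $v(J_zy-y)\geq1+w$ by Lemma \ref{lm:krasner}(i). The extension of $J_z$ to $L'_\perf$ preserves $v$. Hence \eqref{eq:theta} gives $v(J_z\theta-\theta)\geq1+w$.

Let $q$ be the largest denominator occurring in $\theta$, and put $Z=z^{1/q}$. We have shown that the polynomial
\[
\sum_sa_st'^{\,s}\left((1+Z)^{q(1+s)}-1\right)
\]
takes values of valuation at least $w$ on the disc $v(Z)\geq w/q$. Therefore, for $1<d\mid q$, its coefficient of $Z^{q/d}$ satisfies
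\[
v\left(\sum_s\binom{q(1+s)}{q/d}a_st'^{\,s}\right)\geq w-\frac wd.
\]
If $d(s)=d$, the binomial coefficient is congruent modulo $p$ to $d(1+s)$, which is prime to $p$. Terms with different $s$ cannot cancel. So $a_s\neq0$ implies $s\geq w(1-1/d(s))$ for non-integral $s$, and for integral $s$ there is nothing to prove.
\end{proof}

\begin{theorem}\label{tm:main}
Let $K=k((t))$ and $K'=k'((t'))$, where $k$ and $k'$ are perfect fields of characteristic $p>0$. Let $G_K$ and $G_{K'}$ be either the absolute Galois groups, with $r,r'>0$, or their maximal pro-$p$ quotients, with $r,r'>1$.

If $G_{K'}/G_{K'}^{r'}$ and $G_K/G_K^r$ are isomorphic as profinite groups, then $r=r'$. Every isomorphism $G_{K'}/G_{K'}^r\to G_K/G_K^r$ is induced by a unique $r$-substitution
\[
\iota:k\xrightarrow{\ \sim\ }k',\qquad t\longmapsto t'\sum_{s\in S_r}a_st'^{\,s}\quad(a_s\in k',\ a_0\neq0).
\]
This gives a bijection between the conjugacy classes of isomorphisms and the $r$-substitutions from $K$ to $K'$.
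\end{theorem}
\begin{proof}
By Propositions \ref{pp:exist} and \ref{pp:fil}, it remains to show that an isomorphism $\alpha:\Gamma_{K',r}\to\Gamma_{K,r}$ is induced by exactly one substitution.

\medskip
\noindent$\langle1\rangle$ \emph{Case of closed residue fields.}

For $r_0<w<r$, let $j^{(w)}$ be given by Lemma \ref{lm:approx}. If $w<w'<r$, then $j^{(w)}\sim_wj^{(w')}$ by Proposition \ref{pp:close}(ii). Hence these embeddings have the same restriction $\iota$ to $k$, and the $j^{(w)}(t)$ are the truncations of one formal sum $\theta=t'\sum_{s<r}a_st'^{\,s}$. If $a_s\neq0$, then $s\in S_w$ for all $w<r$ close to $r$, so $s\in S_r$. Thus $(\iota,\theta)$ is an $r$-substitution. It induces $\alpha$, the levels $w\leq r_0$ being covered by Proposition \ref{pp:close}(i). It is unique by Proposition \ref{pp:close}(ii).

\medskip
\noindent$\langle2\rangle$ \emph{General case.}

Let $\tilde k$ be the residue field of $K_{<r}$, which is closed, and put $\tilde K=\tilde k((t))$. The inertia subgroup $I$ of $\Gamma_{K,r}$ is $\Gamma_{\tilde K,r}$. We use the same notation for $K'$.

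Lift $\tau\in\Gamma_{K,r}$ to $\overline K$, and extend it by continuity to the algebraic closure of $\tilde K$. It acts on $\tilde K$ by an automorphism $\bar\tau$ of the coefficients, and $\tau^*$ is conjugation by $\tau^{-1}$ on $I$. If $\tau$ centralizes $I$, we apply Proposition \ref{pp:close}(ii) to $\tau$ and the identity, with $w=r$. It shows that $\bar\tau=1$, and then that $\tau=1$ by Lemma \ref{lm:krasner}(iii). So $I$ has trivial centralizer in $\Gamma_{K,r}$.

Let $(\iota,\theta)$ be a substitution from $K$ to $K'$, and let $\tilde\iota:\tilde k\to\tilde k'$ extend $\iota$. In the proof of Proposition \ref{pp:exist} we may take all the lifts $J_n$ to extend $\tilde\iota$, by \eqref{eq:allclose}. Conjugating the resulting isomorphism by $\tau^{-1}$ replaces $\tilde\iota$ by $\tilde\iota\bar\tau$. Hence the restrictions to $I'$ of the isomorphisms induced by $(\iota,\theta)$ are exactly the isomorphisms induced by the various $(\tilde\iota,\theta)$. Uniqueness now follows from $\langle1\rangle$.

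For existence, we have $\alpha(I')=I$ by Proposition \ref{pp:fil}. By $\langle1\rangle$, the restriction $\alpha|_{I'}$ is induced by a substitution $(\tilde\iota,\theta)$ from $\tilde K$ to $\tilde K'$. Let $\sigma\in\Gamma_{K',r}$ and $\tau=\alpha(\sigma)$. Then $\alpha\sigma^*=\tau^*\alpha$ on $I'$. By Proposition \ref{pp:close}(ii), we get $\bar\sigma j_w\sim_wj_w\bar\tau$ for all $r_0<w<r$. This means that $\bar\sigma\tilde\iota=\tilde\iota\bar\tau$ and that $\bar\sigma$ fixes the coefficients of $\theta$. Thus $\tilde\iota$ restricts to an isomorphism $\iota:k\to k'$, and $(\iota,\theta)$ is a substitution from $K$ to $K'$.

Choose $\beta$ induced by $(\iota,\theta)$ with $\beta|_{I'}=\alpha|_{I'}$. For each $\sigma$, the element $\alpha(\sigma)^{-1}\beta(\sigma)$ centralizes $I$. Therefore $\alpha=\beta$.
\end{proof}

\begin{remark}\label{rm:comp}
Composition of isomorphisms corresponds to composition of substitutions in the reverse order. To calculate the composite below a level $w<r$, one composes the two embeddings $j_w$, extended to perfect closures, and discards the terms with $s\geq w$. This follows from $(J_2J_1)^*=J_1^*J_2^*$ and Proposition \ref{pp:close}(ii), applied over $\tilde K$. Thus the theorem describes $\Out(\Gamma_{K,r})$ as a group.

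For $r\geq1$, the set $S_r$ is infinite, since it contains the non-empty set $p^{-n}\Z\cap[r-rp^{-n},r)$ for every $n$. So $\Out(\Gamma_{K,r})$ is uncountable even when $k$ is finite, although the automorphisms of $K$ then give only a finite subgroup.
\end{remark}

\begin{corollary}\label{cr:field}
In both cases (A) and (P), we have the following assertions.
\begin{enumerate}
\item For $r>r_0$, every isomorphism $\Gamma_{K',r}\to\Gamma_{K,r}$ comes from an isomorphism of valued fields $K\to K'$ modulo $G_K^{r(1-1/p)}$.
\item Let $\alpha:G_{K'}\to G_K$ be an isomorphism. Suppose that $\alpha^{-1}(G_K^r)$ is an upper ramification group of positive index for an unbounded set of $r$. Then $\alpha=J^*$ for a lift $J$ of a unique isomorphism of valued fields $K\to K'$.
\end{enumerate}
\end{corollary}
\begin{proof}
Assertion (i) holds because the elements of $S_r$ less than $r(1-1/p)$ are integers. In (ii), we obtain an $r$-substitution for arbitrarily large $r$. By uniqueness, these are truncations of one another. Their exponents are integers by (i), so they define an isomorphism $K\to K'$. The lift exists by compactness, since $\bigcap_rG_K^r=1$.
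\end{proof}

We next allow mixed characteristic, and work in case (A). Let $L$ be a complete discrete valuation field with uniformizer $\pi$ and perfect residue field $l$ of characteristic $p$. Deligne \cite{De} proved that, for an integer $n\geq1$, the filtered group $G_L/G_L^n$ depends, up to inner automorphisms, only on the triple consisting of $\cO_L/\pi^n$, the module $\pi\cO_L/\pi^{n+1}$ and the natural map between them. The dependence is functorial for isomorphisms of triples. If $n\leq v_L(p)$, this triple is that of $l((\pi))$. Hence Theorem \ref{tm:main} applies to $\Gamma_{L,r}$ whenever $r\leq v_L(p)$.

\begin{corollary}\label{cr:mixed}
Let $F$ and $F'$ be complete discrete valuation fields of any characteristic, with perfect residue fields of characteristic $p$. Let $r,r'>0$ and let $\alpha:\Gamma_{F',r'}\to\Gamma_{F,r}$ be an isomorphism. On every sufficiently small open subgroup, $\alpha$ is induced by a substitution. Moreover, $r=r'$, the residue fields are isomorphic, and $\alpha$ preserves the ramification filtrations.
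\end{corollary}
\begin{proof}
Suppose that a finite extension $L\subset F_{<r}$ satisfies $\psi_L(r)>v_L(p)$. Choose $m$ prime to $p$ with $v_L(p)/2\leq m\leq v_L(p)$. The equation $x^p-x=\pi^{-m}$ defines a cyclic extension of $L$ of degree $p$ with break $m$ \cite[III, \S2]{FV}. By \eqref{eq:step}, it lowers $\psi_L(r)/v_L(p)$ by at least $1/4$. This ratio never increases with $L$. So all sufficiently large $L$ satisfy $\psi_L(r)\leq v_L(p)$ and $\psi_{L'}(r')\leq v_{L'}(p)$. For such $L$, Theorem \ref{tm:main} gives $\psi_L(r)=\psi_{L'}(r')$ and a substitution $(\iota,\theta)$ inducing $\alpha$ over $L$.

Take $L/F$ Galois. An element $\tau\in\Gal(L/F)$ acts on $\Gamma_{L,\psi_L(r)}$ through its action on the triple, that is, by the substitution given by $\tau|_l$ and $\tau(\pi)$. By Remark \ref{rm:comp}, the isomorphism $\iota:l\to l'$ is equivariant. Hence $\alpha$ preserves inertia, and the residue fields of $F$ and $F'$ are isomorphic.

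For $0<x\leq\psi_L(r)$, the uniqueness in the theorem shows that $\tau\in\Gal(L/F)_x$ if and only if $\tau$ acts on $\Gamma_{L,x}$ by an inner automorphism. By Proposition \ref{pp:fil}, this condition is preserved by $\alpha$. The remaining assertions follow.
\end{proof}

\begin{example}\label{ex:one}
Consider $r=1$ in case (A). We have $S_1=\{1-p^{-n}\mid n\geq0\}$, and the sum of two non-zero elements of $S_1$ is at least $1$. In terms of $x=1/t$, the $1$-substitutions of $K$ are therefore the pairs consisting of an automorphism of $k$ and an additive series
\[
x\longmapsto b_0x+b_1x^{1/p}+b_2x^{1/p^2}+\cdots,\qquad b_n\in k,\quad b_0\neq0.
\]
Let $k[[\Pi]]$ be the twisted power series ring with $\Pi b=b^{1/p}\Pi$. By Remark \ref{rm:comp},
\[
\Out(G_K/G_K^1)\simeq k[[\Pi]]^\times\rtimes\Aut(k).
\]
By Deligne's theorem, the same holds for every complete discrete valuation field with residue field $k$.

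If $k=\F_{p^f}$, then $D=k((\Pi))$ is a central division algebra of index $f$ over $\F_p((z))$, where $z=\Pi^f$, and the group above is $D^\times/z^\Z$. In particular,
\[
\Out(G_{\mathbb Q_p}/G_{\mathbb Q_p}^1)\simeq\F_p[[z]]^\times.
\]
\end{example}

\begin{example}\label{ex:KR}
Let $k$ be algebraically closed, let $q>1$ be a power of $p$, and let $R>0$ be prime to $p$. The auxiliary extension $K_R/K$ of \cite[Section 3]{Im2} has degree $q$ and the single upper break $R/(q-1)$. It has a uniformizer $\pi$ with $t=\pi^q(1+\pi^R)^{-1/R}$. Identifying $\pi$ with $t^{1/q}$, we obtain the normalized embedding $t\mapsto t(1+t^{R/q})^{-1/R}$.

The exponent $R/q$ belongs to $S_r$ exactly when $R/q<r\leq R/(q-1)$. In this range $2R/q\geq r$, so $K_R$ gives the $r$-substitution
\[
t\longmapsto t\left(1-R^{-1}t^{R/q}\right).
\]
Every non-integral element of $S_r$ occurs in this way, and conjugation by the automorphisms $t\mapsto ct$ makes the coefficient an arbitrary element of $k^\times$.

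When two $k$-linear substitutions $t(1+at^s+\cdots)$ with the same $s>0$ are composed, the coefficients $a$ are added. We may therefore remove the finitely many terms with $s<w$ from a given substitution one after another. It follows that, for $r>r_0$ and every $w<r$, each outer automorphism of $\Gamma_{K,r}$ agrees modulo $G_K^w$ with a product of automorphisms coming from $\Aut(K)$ and from the fields $K_R$.
\end{example}

\end{document}
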